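\documentclass[10pt,a4paper,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\setof}[2]{\{#1 \mid #2\}}
\newcommand{\reach}{\textsc{Reach}}
\newcommand{\target}[1]{\textup{\textsc{target}}(#1)}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\steps}{\xrightarrow{*}}
\spnewtheorem{fact}[theorem]{Fact}{\bfseries}{\itshape}

\begin{document}

\title{Separability of Reachability Sets of\\
Vector Addition Systems: Two Rays Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Clemente, Czerwi\'nski, Lasota and Paperman proved that one can decide whether
two sections of reachability sets of Vector Addition Systems are separated by a
modular set, and whether they are separated by a unary set. We give one short
proof of both theorems. It shows that two sections are inseparable exactly when
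they contain two arithmetic progressions issuing from a common point, whose steps
must have the same support in the unary case. Such progressions are certified by
one run, two ways of pumping it, and one equality of vectors. The proof needs
neither a separability theory for linear sets nor a decomposition of the system.
\end{abstract}


\section{Introduction}

A set $S \subseteq \N^d$ \emph{separates} $U$ from $V$ when it contains $U$ and
misses $V$. We are interested in two kinds of separators. Membership in a
\emph{modular} set depends only on the residues of the coordinates modulo some
number $n$. A \emph{unary} set may also look at the exact values of the
coordinates that are smaller than $n$. The sets $U$ and $V$ to be separated are
\emph{sections} of reachability sets of Vector Addition Systems (VASes): some
coordinates are required to have prescribed values, and are then dropped.

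\paragraph{Motivation.}
Clemente, Czerwi\'nski, Lasota and Paperman~\cite{CCLP} showed that the existence
of a separator of either kind is decidable. Their result has since served as a
subroutine for separating VAS languages by bounded regular languages~\cite{CHZ},
and for regular separability of VAS languages from those of one-counter nets and
of integer VASes~\cite{CZ}. It is therefore useful to have a proof that can be
checked in a few minutes.

\paragraph{Our contribution.}
We prove that two sections $U, V \subseteq \N^d$ have no modular separator if, and
only if, there are $w \in \Z^d$ and $p, q \in \N^d$ such that
\[
  w+p,\ w+2p,\ w+3p,\ \ldots \in U
  \qquad\text{and}\qquad
  w+q,\ w+2q,\ w+3q,\ \ldots \in V .
\]
We call these progressions \emph{rays} with \emph{apex} $w$. For unary separators
the criterion is the same, except that $p$ and $q$ must vanish on the same
coordinates. The rays come with a finite certificate, and decidability follows.

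We keep the frame of~\cite{CCLP}: two semi-decision procedures, a sequence of
pairs of vectors that agree modulo $n!$, the well quasi order on runs, and the
structure theorem for abelian groups. What we remove is the passage through linear
sets, which makes up most of that proof. It consists of the following steps:
\begin{itemize}
\item a criterion for modular separability of two linear sets, tested by solving
  linear Diophantine equations;
\item the selection of finitely many periods from an infinite chain of runs, with
  a proof that the resulting linear sets are still inseparable;
\item a transfer lemma from modular to unary inseparability, valid for so-called
  linked linear sets;
\item a second version of the selection argument, which produces linked sets.
\end{itemize}
None of these steps occurs below. We put the two systems side by side, and consider
\emph{all} the ways of pumping one run that increase the same coordinates on both
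sides. They are closed under addition. Hence every element of the group they
generate is a difference of just two of them, and these two give the rays. The
modular case is the same argument with the condition on coordinates left out.

\paragraph{Related research.}
The well quasi order on runs and the additivity of pumping come from the work of
Jan\v{c}ar~\cite{Jancar} and Leroux~\cite{Leroux}; see also~\cite{LS}.
Lemma~\ref{lem:pumps} is this known material, phrased as in Leroux's production
relations and reproved in full.

Unary separability of semilinear sets was first decided by Choffrut and
Grigorieff~\cite{CG}. Collins, K\"ocher and Zetzsche~\cite{CKZ} gave a direct
criterion for hyperlinear sets, based on sums of periods with equal supports.
Apart from~\cite{CCLP}, theirs is the closest work. Our
equation~\eqref{eq:witness} is a counterpart, for runs, of their criterion, and our
argument that rays prevent separation is essentially its easy direction. Replacing
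a pair of sets by their product, to be compared with the diagonal, is an idea that
also appears in~\cite{CZ}.

Two later papers go well beyond~\cite{CCLP}. Keskin and Meyer~\cite{KM} decide
regular separability of VAS languages, and Guttenberg, Czerwi\'nski and
Lasota~\cite{GCL} treat separability in the presence of nested zero tests. Both
obtain Ackermannian upper bounds, and both do so by extending the decomposition
that underlies the reachability algorithm. Here that algorithm is a black box, used
only to test one given modulus.


\section{Preliminaries}\label{sec:prelim}

\paragraph{Vectors.}
The $i$-th coordinate of a vector $u$ is $u[i]$, and $e_i$ is the $i$-th unit
vector. Vectors are added and compared coordinatewise.

\paragraph{Modular and unary sets.}
We handle both kinds of sets at once. Fix a set $K \subseteq \{1,\dots,d\}$. For
$n \geq 1$ and $u, v \in \N^d$, write $u \sim_n v$ if $u - v \in n\Z^d$ and
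\[
  \text{for every } i \in K, \quad u[i] = v[i] \ \text{ or } \ u[i], v[i] \geq n .
\]
This is an equivalence with finitely many classes. Each class is a product of $d$
subsets of $\N$, each of which is a singleton or a progression with difference $n$.
The sets that are unions of $\sim_n$-classes for some $n$ are called
\emph{modular} when $K = \emptyset$, and \emph{unary} when $K = \{1,\dots,d\}$.

\paragraph{Separability.}
We call $U, V \subseteq \N^d$ \emph{separable} if, for some $n$, a union of
$\sim_n$-classes separates $U$ from $V$. For a given $n$, the least candidate is
the union of the classes that meet $U$. Therefore
\begin{equation}\label{eq:insep}
  U, V \text{ are not separable}
  \iff
  \forall n \geq 1 \ \ \exists u \in U,\, v \in V : \ u \sim_n v .
\end{equation}

\paragraph{Petri nets and Vector Addition Systems.}
A \emph{Petri net}, or \emph{net}, $W = (s,T)$ of dimension $D$ has a source
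$s \in \N^D$ and a finite set of transitions $T \subseteq \N^D \times \N^D$. A
transition $t = (a,b)$ allows the step $c \trans{t} c - a + b$ from every
configuration $c \geq a$. We write $c \steps c'$ if some sequence of steps,
possibly empty, leads from $c$ to $c'$. A \emph{run} $\rho$ is a finite sequence of
steps starting in $s$, and $\target{\rho}$ is its last configuration. The set of
all targets of runs is $\reach(W)$. Steps are \emph{monotone}: if $c \trans{t} c'$
and $x \in \N^D$, then $c + x \trans{t} c' + x$.

A \emph{VAS} has transitions $t \in \Z^D$, each of which may be added to a
configuration whenever the result is nonnegative. It is thus a net with transitions
$(t^-,t^+)$, the negative and positive parts of $t$. A \emph{VAS with states}
(VASS) has in addition a finite control, and its transitions $(\ell,t,\ell')$ add
$t$ while moving from state $\ell$ to state $\ell'$.

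\paragraph{Classical results.}
The following three facts are all that we use without proof.

\begin{fact}[Mayr~\cite{Mayr}]\label{fact:reach}
Given a net $W$ and a configuration $c$, one can decide whether some run of $W$ has
target $c$.
\end{fact}

Let $A$ be a finite set. A word $(c_0,a_0)\cdots(c_m,a_m)$ over $\N^D \times A$
\emph{embeds} in a word $(c'_0,a'_0)\cdots(c'_l,a'_l)$ if there are positions
$i_0 < \dots < i_m$ with $c_j \leq c'_{i_j}$ and $a_j = a'_{i_j}$ for all $j$.

\begin{fact}[Dickson~\cite{Dickson}, Higman~\cite{Higman}]\label{fact:higman}
In every infinite sequence of words over $\N^D \times A$, some word embeds in
infinitely many later ones.
\end{fact}

\begin{fact}[{see~\cite[Ch.~II]{Hungerford}}]\label{fact:abelian}
Every finitely generated abelian group is a direct sum of finitely many cyclic
groups.
\end{fact}


\section{Sections}\label{sec:sections}

A \emph{section} is a set of the form
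$\setof{u \in \N^d}{(u,f) \in \reach(W)}$. It is given by a net $W$, with its
coordinates listed in any order, and a vector $f \in \N^{D-d}$.

This covers reachability sets of Petri nets and of VASes (take $D = d$), and their
sections. It also covers VASSes. Indeed, add one coordinate for each state, put $1$
on the coordinate of the initial state, and turn $(\ell,t,\ell')$ into
$((t^-,e_\ell),(t^+,e_{\ell'}))$. Fixing the new coordinates to $e_\ell$ yields the
set of vectors reachable in state $\ell$, and fixing further coordinates yields its
sections.

Given two sections $U, V \subseteq \N^d$, let their nets act independently on
disjoint sets of coordinates. This gives one net $W$ and one vector $f$ such that
\begin{equation}\label{eq:product}
  (u,v,f) \in \reach(W) \iff u \in U \text{ and } v \in V .
\end{equation}


\section{Results}

We reprove the two main theorems of~\cite{CCLP}. By Section~\ref{sec:sections},
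they apply equally to VASes, VASSes and Petri nets.

\begin{theorem}\label{thm:modular}
One can decide whether two given sections are separated by a modular set.
\end{theorem}

\begin{theorem}\label{thm:unary}
One can decide whether two given sections are separated by a unary set.
\end{theorem}

The proof also establishes the following criterion. Say that $p, q \in \N^d$
\emph{match} if $p[i] = 0 \iff q[i] = 0$ for every $i \in K$. In the modular case,
any two vectors match.

\begin{theorem}\label{thm:rays}
Two sections $U, V \subseteq \N^d$ are not separable if, and only if, there are
$w \in \Z^d$ and matching $p, q \in \N^d$ such that $w + kp \in U$ and
$w + kq \in V$ for all integers $k \geq 1$.
\end{theorem}

\begin{example}
The sets $\setof{(a,b)}{a < b}$ and $\setof{(a,b)}{a > b}$ contain the rays with
apex $0$ and steps $(1,2)$ and $(2,1)$, so they have no unary separator. The sets
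$\{0\}$ and $\N \setminus \{0\}$ contain the rays with apex $0$ and steps $0$ and
$1$, so they have no modular separator. These last two steps do not match in the
unary case, and indeed $\{0\}$ is a unary separator.
\end{example}

All three theorems are proved in the next section.


\section{Modular and unary separability of sections}\label{sec:proof}

Fix two sections $U, V \subseteq \N^d$, and take $W = (s,T)$ and $f$ as
in~\eqref{eq:product}. Let $D$ be the dimension of $W$. Testing a single modulus is
a reachability question.

\begin{lemma}\label{lem:positive}
Given $n \geq 1$, one can decide whether some $\sim_n$-class meets both $U$
and~$V$.
\end{lemma}

\begin{proof}
We test each of the finitely many classes $C$. The set $C \times C \times \{f\}$
has the form $r + \sum_{i \in J} \N \cdot n e_i$, for a vector $r$ and a set of
coordinates $J$. Add to $W$ the transitions $(n e_i, 0)$ for $i \in J$. If $W$
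reaches $C \times C \times \{f\}$, then the new net reaches $r$. Conversely, take a
run of the new net with target $r$ and omit the new transitions. By monotonicity,
what remains is a run of $W$, and it ends in $C \times C \times \{f\}$. So
Fact~\ref{fact:reach} applies.
\qed
\end{proof}

The task is thus to certify that all moduli fail.

\paragraph{Pumping a run.}
Consider a run $\rho = c_0 \trans{t_0} c_1 \trans{t_1} \cdots \trans{t_{m-1}} c_m$
of $W$. A vector $x$ is a \emph{pump} of $\rho$ if there are
$x_0, \dots, x_{m+1} \in \N^D$ with $x_0 = 0$, $x_{m+1} = x$ and
\begin{equation}\label{eq:pump}
  c_j + x_j \steps c_j + x_{j+1} \qquad \text{for } j = 0, \dots, m .
\end{equation}
One can think of $x_j$ as a surplus that is carried along $\rho$ and may be
transformed at each configuration.

\begin{lemma}[cf.~\cite{Jancar,Leroux}]\label{lem:pumps}
\begin{enumerate}
\item[(a)] If $x$ is a pump of $\rho$, then $s \steps \target{\rho} + x$.
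\item[(b)] The pumps of $\rho$ include $0$ and are closed under addition.
\item[(c)] Every infinite sequence of runs contains a run $\rho$ such that
  $\target{\sigma} - \target{\rho}$ is a pump of $\rho$ for infinitely many later
  members $\sigma$ of the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Alternate the sequences~\eqref{eq:pump} with the steps
$c_j + x_{j+1} \trans{t_j} c_{j+1} + x_{j+1}$, which exist by monotonicity.

(b) For the pump $0$, take all $x_j = 0$. If $(x_j)$ and $(y_j)$
satisfy~\eqref{eq:pump}, then so does $(x_j + y_j)$, because by monotonicity
\[
  c_j + x_j + y_j \ \steps\ c_j + x_{j+1} + y_j \ \steps\ c_j + x_{j+1} + y_{j+1} .
\]

(c) Encode each run as the word $(c_0,t_0) \cdots (c_{m-1},t_{m-1})(c_m,\#)$, where
$\#$ is a new symbol. By Fact~\ref{fact:higman}, it suffices to show that
$\target{\sigma} - \target{\rho}$ is a pump of $\rho$ whenever the word of $\rho$
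embeds in that of $\sigma$, say at positions $i_0 < \dots < i_m$. Write the
configuration of $\sigma$ at position $i_j$ as $c_j + x_{j+1}$, with
$x_{j+1} \geq 0$, and put $x_0 = 0$. Since $\sigma$ starts in $c_0$,
\eqref{eq:pump} holds for $j = 0$. For $j \geq 1$, the run $\sigma$ fires $t_{j-1}$
at position $i_{j-1}$, moving from $c_{j-1} + x_j$ to $c_j + x_j$. From there it
continues to position $i_j$, which gives~\eqref{eq:pump}. Finally, $\#$ occurs only
at the end of a word, so $\target{\sigma} = c_m + x_{m+1}$.
\qed
\end{proof}

\paragraph{Nonseparability witness.}
A pump is \emph{balanced} if it has the form $(p,q,0)$, where $p, q \in \N^d$
match. By Lemma~\ref{lem:pumps}(b), and since pumps are nonnegative, the balanced
pumps of a run include $0$ and are closed under addition. A \emph{witness} is a run
with a target of the form $(u,v,f)$, together with two of its balanced pumps
$(p,q,0)$ and $(p',q',0)$ such that
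\begin{equation}\label{eq:witness}
  u + p' - p \ = \ v + q' - q .
\end{equation}

\begin{lemma}\label{lem:key}
The following are equivalent:
\begin{enumerate}
\item $U$ and $V$ are not separable;
\item there is a witness;
\item there are $w \in \Z^d$ and matching $p, q \in \N^d$ such that $w + kp \in U$
  and $w + kq \in V$ for all $k \geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1 \Rightarrow 2$. By~\eqref{eq:insep} and~\eqref{eq:product}, for each $n \geq 1$
there is a run $\rho_n$ with target $(u_n,v_n,f)$, where $u_n \sim_{n!} v_n$.
Restrict $n$ to an infinite set along which each coordinate of $(u_n,v_n)$ is
either constant or strictly increasing. For $i \in K$, the sequences $u_n[i]$ and
$v_n[i]$ are of the same kind: if one is constant, then it is eventually below
$n!$, and from then on equal to the other. Hence Lemma~\ref{lem:pumps}(c) yields a
run $\rho$ of this subsequence, with target $(u,v,f)$, such that
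$(u_n - u,\, v_n - v,\, 0)$ is a balanced pump of $\rho$ for infinitely many $n$.

The set
\[
  E = \setof{p - q}{(p,q,0) \text{ is a balanced pump of } \rho}
\]
contains $0$ and is closed under addition, so
$G = \setof{g - g'}{g, g' \in E}$ is a subgroup of $\Z^d$. For infinitely many $n$
we have
\[
  u - v \ = \ (u_n - v_n) - \big((u_n - u) - (v_n - v)\big) \ \in \ n!\,\Z^d + G .
\]
Thus the image of $u - v$ in $\Z^d/G$ is divisible by every positive integer. In a
cyclic group only zero has this property, and by Fact~\ref{fact:abelian} the same
holds in $\Z^d/G$. So $u - v \in G$. This says that
$u - v = (p - q) - (p' - q')$ for two balanced pumps of $\rho$, which
is~\eqref{eq:witness}.

\smallskip
$2 \Rightarrow 3$. Let $w$ be the common value of the two sides
of~\eqref{eq:witness}. For $k \geq 1$, the vector
\[
  (w + kp,\ w + kq,\ f) \ = \ (u,v,f) + (p',q',0) + (k-1)(p,q,0)
\]
is reachable by Lemma~\ref{lem:pumps}(a,b). Now apply~\eqref{eq:product}.

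\smallskip
$3 \Rightarrow 1$. Given $n \geq 1$, consider $w + 2np \in U$ and $w + 2nq \in V$.
They are congruent modulo $n$. Let $i \in K$. If $p[i] = q[i] = 0$, they agree on
coordinate $i$. Otherwise $p[i], q[i] \geq 1$, and both vectors are at least $n$ on
coordinate $i$, because $w + np \in U$ and $w + nq \in V$ are nonnegative. So
$w + 2np \sim_n w + 2nq$, and~\eqref{eq:insep} applies.
\qed
\end{proof}

\begin{proof}[of Theorems~\ref{thm:modular}, \ref{thm:unary} and~\ref{thm:rays}]
Theorem~\ref{thm:rays} is contained in Lemma~\ref{lem:key}. To decide separability,
interleave two searches. The first uses Lemma~\ref{lem:positive} to look for an $n$
such that no $\sim_n$-class meets both $U$ and $V$. By~\eqref{eq:insep}, it
succeeds exactly when $U$ and $V$ are separable. The second looks for a witness,
together with the sequences of steps~\eqref{eq:pump} for its two pumps. This is a
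finite object, which is verified by adding and comparing vectors. By
Lemma~\ref{lem:key}, the second search succeeds exactly when $U$ and $V$ are not
separable. The choice $K = \emptyset$ gives Theorem~\ref{thm:modular}, and
$K = \{1,\dots,d\}$ gives Theorem~\ref{thm:unary}.
\qed
\end{proof}


\section{Final remarks}

Modular and unary inseparability of sections have a single cause, namely two rays
with a common apex. In~\cite{CCLP}, Theorem~\ref{thm:unary} is used to decide two
commutative variants of regular separability of VAS languages. Those deductions
need only the statement of the theorem, so they carry over unchanged.

\paragraph{The role of reachability.}
Fact~\ref{fact:reach} is used only in Lemma~\ref{lem:positive}, and
Theorem~\ref{thm:rays} does not depend on it. Theorems~\ref{thm:modular}
and~\ref{thm:unary} cannot avoid it, since each of them implies it. Indeed, add an
unused coordinate to a net and fix all the other coordinates to $c$. The resulting
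section is separable from $\N$ exactly when it is empty, that is, when $c$ is not
reachable.

\paragraph{Complexity.}
Like the proof in~\cite{CCLP}, ours bounds neither the modulus nor the size of a
witness, and so it gives no bound on the running time. For upper bounds we refer
to~\cite{GCL,KM}.


\begin{thebibliography}{99}

\bibitem{CG}
C.~Choffrut and S.~Grigorieff.
Separability of rational relations in $A^* \times \N^m$ by recognizable relations
is decidable.
\emph{Inf. Process. Lett.}, 99(1):27--32, 2006.

\bibitem{CCLP}
L.~Clemente, W.~Czerwi\'nski, S.~Lasota, and C.~Paperman.
Separability of reachability sets of vector addition systems.
In \emph{STACS 2017}, LIPIcs 66, pages 24:1--24:14. arXiv:1609.00214.

\bibitem{CKZ}
E.~Rojas Collins, C.~K\"ocher, and G.~Zetzsche.
The complexity of separability for semilinear sets and Parikh automata.
In \emph{MFCS 2025}, LIPIcs 345, article 38. arXiv:2410.00548.

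\bibitem{CHZ}
W.~Czerwi\'nski, P.~Hofman, and G.~Zetzsche.
Unboundedness problems for languages of vector addition systems.
In \emph{ICALP 2018}. arXiv:1802.06683.

\bibitem{CZ}
W.~Czerwi\'nski and G.~Zetzsche.
An approach to regular separability in vector addition systems.
In \emph{LICS 2020}. arXiv:2007.00111.

\bibitem{Dickson}
L.~E. Dickson.
Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct
prime factors.
\emph{Amer. J. Math.}, 35(4):413--422, 1913.

\bibitem{GCL}
R.~Guttenberg, W.~Czerwi\'nski, and S.~Lasota.
Reachability and related problems in vector addition systems with nested zero
tests.
In \emph{LICS 2025}. arXiv:2502.07660.

\bibitem{Higman}
G.~Higman.
Ordering by divisibility in abstract algebras.
\emph{Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem{Hungerford}
T.~W. Hungerford.
\emph{Algebra}. Graduate Texts in Mathematics 73. Springer, 1974.

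\bibitem{Jancar}
P.~Jan\v{c}ar.
Decidability of a temporal logic problem for Petri nets.
\emph{Theor. Comput. Sci.}, 74(1):71--93, 1990.

\bibitem{KM}
E.~Keskin and R.~Meyer.
On the separability problem of VASS reachability languages.
In \emph{LICS 2024}. arXiv:2401.16095.

\bibitem{Leroux}
J.~Leroux.
Vector addition system reachability problem: a short self-contained proof.
In \emph{POPL 2011}.

\bibitem{LS}
J.~Leroux and S.~Schmitz.
Demystifying reachability in vector addition systems.
In \emph{LICS 2015}. arXiv:1503.00745.

\bibitem{Mayr}
E.~W. Mayr.
An algorithm for the general Petri net reachability problem.
\emph{SIAM J. Comput.}, 13(3):441--460, 1984.

\end{thebibliography}

\end{document}
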